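\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\normalfont (\arabic*)}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gal}{\mathcal G}
\newcommand{\rC}{\mathrm C}
\newcommand{\rN}{\mathrm N}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
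\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fields of Values and Character Degrees]{Galois automorphisms, fields of values, and the $p$-parts of character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$ and an integer $b\geq 0$, we determine the number fields that occur as the field of values of an irreducible character of a finite group whose degree has $p$-part $p^b$. This proves a conjecture of Hung, Navarro, and Tiep for all odd primes. For $p=2$ we prove the conjectured bound up to an absolute constant. For $p\geq5$ we also prove their finer conjecture on values on a Sylow $p$-subgroup, outside an explicit situation involving special linear and unitary groups.

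2020 \emph{AMS Subject Classification:} 20C15, 20C33
\end{abstract}

\maketitle

\section{Introduction}

The degree of an irreducible complex character $\chi$ of a finite group restricts its field of values $\QQ(\chi)$. Let $n$ be the conductor of this field. If the group is solvable, then $[\QQ(\zeta_n):\QQ(\chi)]$ divides $\chi(1)$ by a theorem of Cram \cite{Cr88}. This fails already for the characters of degree $3$ of $\mathsf A_5$. Navarro and Tiep \cite{NT21} found that part of it survives in every finite group: if $\chi(1)$ is odd and $n_2=2^a$, then $\zeta_{2^a}\in\QQ(\chi)$. They used this to classify the fields of values of odd-degree characters, and conjectured an analogue for odd primes. Hung, Navarro, and Tiep \cite{HNT26} extended the conjecture to all irreducible characters, with $\chi(1)_p$ arbitrary. Their conjecture has recently been proved for $p$-solvable groups by Zhou and Liu \cite{ZL26}.

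For arbitrary groups one has to understand the action of $\gal=\Gal(\QQ^{\mathrm{ab}}/\QQ)$ on the characters of finite reductive groups. Srinivasan and Vinroot \cite{SV20} showed that the Jordan decomposition of characters is $\gal$-equivariant when the center is connected. Schaeffer Fry, Taylor, and Vinroot \cite{SFTV} extended this to the series with connected centralizer. Two obstacles remain in applying such results. The analogous statement is false for general series, and Clifford theory requires control of the extensions of characters to automorphism groups. In this paper we get around both, and obtain the following.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $b\geq0$, and let $\mathbb K$ be an abelian number field whose conductor has $p$-part $p^a$.
\begin{enumerate}
\item Suppose $p$ is odd. There is an irreducible character $\chi$ of some finite group with $\QQ(\chi)=\mathbb K$ and $\chi(1)_p=p^b$ if and only if
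\[
[\mathbb K(\zeta_{p^a}):\mathbb K]_p\leq p^b .
\]
\item Suppose $p=2$. The same inequality is sufficient, and $[\mathbb K(\zeta_{2^a}):\mathbb K]\leq 2^{b+6}$ is necessary.
\end{enumerate}
\end{theorem}

Part (1) is the classification conjectured in \cite{HNT26}, for odd primes. For example, let $\mathbb K$ be a cyclic field of degree $9$ and conductor $27\cdot 19$ with $\mathbb K\cap\QQ(\zeta_{27})=\QQ$. Then every irreducible character with field of values $\mathbb K$ has degree divisible by $9$. The new content is necessity. Sufficiency is the easier half, see \cite{NT21,HNT26}, and we include a short construction for completeness.

Hung, Navarro, and Tiep also make a stronger conjecture. If $P$ is a Sylow $p$-subgroup and $a\geq1$, then $\QQ(\zeta_p,\chi_P)$ should have index at most $p^b$ in $\QQ(\zeta_{p^a})$. For $b=0$ this goes back to \cite{NT21}. The $p$-solvable case is due to Isaacs and Navarro for $b=0$, and to Zhou and Liu in general, see \cite{ZL26}.

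\begin{theorem}\label{thm:sylow}
Let $p\geq5$, let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $\chi\in\irr(G)$ have $\chi(1)_p=p^b$. Let $p^a$ be the $p$-part of the conductor of $\QQ(\chi)$, and write $\QQ(\zeta_p,\chi_P)=\QQ(\zeta_{p^c})$ with $c\geq1$. Assume one of the following:
\begin{enumerate}
\item $b<p^{c+1}$, or
\item $G$ has no section $\PSL_n(\epsilon q)$ with $p^{c+1}$ dividing $\gcd(n,q-\epsilon)$.
\end{enumerate}
Then $a\leq b+c$.
\end{theorem}

So the stronger conjecture holds for $p\geq5$ in all groups when $b<p^2$, and in general $a\leq b+\max(c,\log_pb)$ for $b\geq1$. We have not been able to remove the hypothesis in Theorem~\ref{thm:sylow}, nor the factor $2^6$ in Theorem~\ref{thm:main}(2).

Both proofs use the classification of the finite simple groups, and the same induction. Let $X$ be a component of $G$ and let $\eta\in\irr(X)$ lie under $\chi$. The main case is that $\eta$ is Lusztig induced from a proper Levi subgroup, compatibly with every automorphism fixing $\eta$. The Deligne--Lusztig variety then replaces $G$ by a proper subgroup, and the $p$-part of the degree drops by exactly the $p$-part of the index (Section~\ref{sec:levi}). Otherwise we show, using the Jordan decomposition, that the conductor of $\eta$ is small enough for $\eta$ to be split off as a tensor factor (Sections~\ref{sec:ext} and \ref{sec:jordan}). No knowledge of the fields of values of extensions of $\eta$ is needed.

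To treat field automorphisms geometrically we use restriction of scalars, an idea taken from Digne \cite{Di99} and Ruhstorfer \cite{Ru22}. Theorem~\ref{thm:sylow} also needs a congruence modulo $p^{b+1}$ for characters of $p$-groups (Lemma~\ref{lem:congruence}). For $b=0$, the idea of sorting the constituents of $\chi_P$ by conductor and counting degrees modulo $p$ is due to Isaacs and Navarro.

\subsection{Notation}
We follow \cite{Is76} for characters and Clifford theory. We write $\zeta_n$ for a primitive complex $n$th root of unity. The $p$-part of an integer, group element, or abelian group is denoted by a subscript $p$, and $v_p$ is the $p$-adic valuation. If a group $A$ acts on a set containing $\theta$, then $A_\theta$ is the stabilizer. We write $\Ad_g$ for conjugation by $g$, and $\boxtimes$ for the outer product of characters. For $\epsilon=\pm1$, the symbol $\GL_n(\epsilon q)$ means $\GL_n(q)$ or $\mathrm{GU}_n(q)$, and similarly for $\SL_n$ and $\PSL_n$.

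\section{Galois Automorphisms and Conductors}\label{sec:galois}

In this section we restate the main result in the form in which it will be proved. The prime $p$ is fixed throughout the paper. Set
\[
c_0=1\ \text{ if $p$ is odd},\qquad c_0=7\ \text{ if $p=2$}.
\]
We identify $\gal$ with $\prod_\ell\ZZ_\ell^\times$, and write $\sigma_p\in\ZZ_p^\times\leq\gal$ for the component at $p$ of $\sigma\in\gal$. For $c\geq1$ let $U(c)=1+p^c\ZZ_p\leq\gal$. The group $U(c_0)$ is procyclic, and its open subgroups are the $U(c)$ with $c\geq c_0$. For a character $\chi$, we define $\lev(\chi)$ to be the least $c\geq c_0$ such that $U(c)$ fixes $\chi$. If the conductor of $\QQ(\chi)$ has $p$-part $p^a$, then $\lev(\chi)=\max(a,c_0)$.

Let $\Gamma$ be the Sylow pro-$p$ subgroup of $\Gal(\QQ^{\mathrm{ab}}/\QQ(\zeta_{p^{c_0}}))$. If $\sigma\in\Gamma$, then $\sigma_p\in U(c_0)$.

\begin{theorem}\label{thm:galois}
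Let $G$ be a finite group and $\chi\in\irr(G)$. If $\sigma\in\Gamma$ fixes $\chi$, then so does $\sigma_p^{\chi(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:galois}]
Suppose $\mathbb K=\QQ(\chi)$ and $\chi(1)_p=p^b$. The degree $[\mathbb K(\zeta_{p^{c_0}}):\mathbb K]$ divides $p-1$ if $p$ is odd, and divides $2^6$ if $p=2$. So we may assume $a>c_0$. The group $\Gal(\mathbb K(\zeta_{p^a})/\mathbb K(\zeta_{p^{c_0}}))$ is a cyclic $p$-group, and it is the image of $\Gamma_\chi$. For $\sigma\in\Gamma_\chi$, Theorem~\ref{thm:galois} gives $\sigma_p^{p^b}\in U(a)$. Hence this group has order at most $p^b$, which proves necessity.

For sufficiency, let $n=p^am$ be the conductor of $\mathbb K$. Let $A=\Gal(\QQ(\zeta_n)/\mathbb K)$, and let $A_0\leq(\ZZ/m)^\times$ be the subgroup of $A$ fixing $\zeta_{p^a}$. Choose a power $q$ of $p$ with $q\equiv1\pmod m$, and a character $\omega$ of $\FF_q^\times$ of order $m$. Harish-Chandra induction of $(\omega^k)_{k\in A_0}$ from the diagonal torus gives an irreducible character $\eta$ of $M=\GL_{|A_0|}(q)$. Its degree is prime to $p$, and its field of values is $\QQ(\zeta_m)^{A_0}$.

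Let $\lambda$ be a faithful linear character of the cyclic group $C_{p^a}$, and consider the character $\theta=\lambda\boxtimes(\boxtimes_{\sigma\in A/A_0}\eta^\sigma)$ of $N=C_{p^a}\times M^{A/A_0}$. The group $A/A_0$ acts on $N$, by power maps on $C_{p^a}$ and regularly on the other factors, in such a way that $\sigma$ takes $\theta$ to its Galois conjugate $\theta^\sigma$. So $\theta$ induces to an irreducible character of $N\rtimes A/A_0$ with field of values $\mathbb K$. The $p$-part of its degree is $|A/A_0|_p=[\mathbb K(\zeta_{p^a}):\mathbb K]_p$. Finally, take the outer product with a rational irreducible character of degree $p^j$ of $\mathsf S_{p^j+1}$, for suitable $j$.
\end{proof}

\section{Reductions and Extensions of Characters}\label{sec:ext}

Our induction has two steps. The first one passes to a subgroup.

\begin{definition}\label{def:reduction}
A \emph{reduction} of $\chi\in\irr(G)$ is a pair $(H,\psi)$ with $\rZ(G)\leq H<G$ and $\psi\in\irr(H)$, such that the following hold.
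\begin{enumerate}
\item $\QQ(\chi)\subseteq\QQ(\psi)$ and $\chi(1)_p=|G:H|_p\,\psi(1)_p$.
\item If $\sigma\in\gal$ fixes $\chi$, then $\sigma^{|G:H|}$ fixes $\psi$.
\item Let $P$ and $Q$ be Sylow $p$-subgroups of $G$ and $H$. Then $\chi_P$ is a $\ZZ_{(p)}$-linear combination of characters $\ind_D^P(\psi\circ\varphi)$, where $\rZ(G)_p\leq D\leq P$ and $\varphi\colon D\to Q$ is an injective homomorphism that is the identity on $\rZ(G)_p$.
\end{enumerate}
\end{definition}

Condition (3) is needed only for Theorem~\ref{thm:sylow}.

\begin{lemma}\label{lem:clifford}
If $\chi_N$ is not homogeneous for some $N\trianglelefteq G$, then $\chi$ has a reduction.
\end{lemma}

\begin{proof}
Let $\theta$ be an irreducible constituent of $\chi_N$, let $H=G_\theta$, and let $\psi$ be the Clifford correspondent of $\chi$. Then $\chi=\ind_H^G\psi$, which gives (1), and also (3) by the Mackey formula. If $\sigma$ fixes $\chi$, then $\theta^\sigma=\theta^g$ for some $g\in G$, and $g$ normalizes $H$. As $g^{|G:H|}\in H$, the automorphism $\sigma^{|G:H|}$ fixes $\theta$, and therefore $\psi$.
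\end{proof}

The second step splits off a tensor factor, using the following lemma.

\begin{lemma}\label{lem:extension}
Let $N\trianglelefteq G$, let $\theta\in\irr(N)$ be $G$-invariant, and let $c=\lev(\theta)$. There is a finite central extension $\wh G$ of $G$, in which $N$ lifts to a normal subgroup and the preimage of $\rZ(G)$ is central, and an extension $\wh\theta\in\irr(\wh G)$ of $\theta$, with the following properties.
\begin{enumerate}
\item $U(c)$ fixes $\wh\theta$.
\item Let $\sigma\in\Gamma_\theta$, and assume that $\sigma$ fixes $\zeta_{p^c}$ or that $p^c$ divides $\theta(1)$. Then $\sigma^{\theta(1)}$ and $\sigma_p^{\theta(1)}$ fix $\wh\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon N\to\GL(V)$ afford $\theta$. Let $E$ be the group of pairs $(g,A)\in G\times\GL(V)$ such that $\det A$ is a root of unity and $A\rho(n)A^{-1}=\rho(gng^{-1})$ for all $n\in N$. It is a locally finite central extension of $G$ by the group of all roots of unity. It contains $N$ as the set of pairs $(n,\rho(n))$, and the preimage of $\rZ(G)$ is central. The function $t(g,A)=\mathrm{Tr}(A)$ restricts to an extension of $\theta$ on every finite subgroup containing $N$. By Gallagher's theorem, for each $\sigma\in\gal_\theta$ there is a unique linear character $\tau_\sigma$ of $E/N$ with $t^\sigma=\tau_\sigma t$, and $\sigma\mapsto\tau_\sigma$ is a $1$-cocycle.

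Let $\sigma_0$ be a topological generator of $U(c)$. This group is pro-$p$ and fixes the roots of unity of order prime to $p$, so the values of $\tau_{\sigma_0}$ have $p$-power order. On scalars $\tau_{\sigma_0}$ is the map $\zeta\mapsto\zeta^{\sigma_0}/\zeta$, which attains every root of unity of $p$-power order. Hence $\ker\tau_{\sigma_0}$ maps onto $G$. Let $\wh G$ be a finite subgroup of this kernel that contains $N$ and maps onto $G$, and let $\wh\theta$ be the restriction of $t$. Then (1) holds.

From now on we regard $\tau_\sigma$ as a character of $\wh G/N$. As $\Gamma_\theta$ is pro-$p$, the $p'$-part of the cocycle $\tau$ on $\Gamma_\theta$ is a coboundary. Multiplying $\wh\theta$ by a linear character of $p'$-order, which preserves (1), we may assume that $\tau_\sigma$ has $p$-power order for all $\sigma\in\Gamma_\theta$. Since $U(c)$ fixes both $\wh\theta$ and $\wh\theta^\sigma$, it fixes $\tau_\sigma$. Thus $\tau_\sigma^{p^c}=1$.

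Let $\sigma$ be as in (2). We claim that $\tau_\sigma^{\theta(1)}=1$. This is clear if $p^c$ divides $\theta(1)$. Otherwise $\sigma$ fixes $\zeta_{p^c}$. The $p$-part of $\det\wh\theta$ has order dividing $p^c$ by (1), so $\sigma$ fixes it. The claim now follows from $(\det\wh\theta)^\sigma=\tau_\sigma^{\theta(1)}\det\wh\theta$.

Write $\sigma_p=k\in1+p^{c_0}\ZZ_p$. Then $\tau_{\sigma^m}=\tau_\sigma^{1+k+\dots+k^{m-1}}$, and the exponent has the same $p$-adic valuation as $m$. So $\sigma^{\theta(1)}$ fixes $\wh\theta$. Under either assumption $\sigma_p^{\theta(1)}\in U(c)$, and this element fixes $\wh\theta$ by (1).
\end{proof}

\section{Automorphisms and Lusztig Induction}\label{sec:levi}

In this section we construct reductions from Deligne--Lusztig varieties. Our general reference is \cite{DM20}.

Let $\FF$ be an algebraic closure of $\FF_r$, for a prime $r$, and let $\bX_0$ be a simple simply connected group over $\FF$ with a pinning. Let $\Omega$ be its group of pinned graph automorphisms. Let $F_0$ be the split $\FF_r$-Frobenius, except that for $B_2$ and $F_4$ with $r=2$, and $G_2$ with $r=3$, we take its exceptional square root. We consider $X=\bX_0^{F_1}$, where $F_1=F_0^f\gamma$ and $\gamma\in\Omega$. We assume that $X$ is the universal covering group of the simple group $X/\rZ(X)$.

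Put $\bX=\bX_0^f$ and
\[
\tau(x_1,\dots,x_f)=(x_2,\dots,x_f,\gamma^{-1}(x_1)),\qquad F=\tau^{-1}F_0 .
\]
Then $F$ is a Steinberg endomorphism of $\bX$, and the first projection identifies $\bX^F$ with $X$. It also identifies the Deligne--Lusztig characters, and hence the Lusztig series, of $(\bX,F)$ and $(\bX_0,F_1)$. The algebraic automorphism $\tau$ commutes with $F$ and acts on $X$ as $F_0$.

Let $\cA$ be the group of algebraic automorphisms of $\bX$ generated by $\bX_{\mathrm{ad}}^F$, $\tau$, and $\rC_\Omega(\gamma)$. It commutes with $F$, and restriction is an isomorphism $\cA\to\Aut(X)$ by \cite[Thms.~2.5.1, 2.5.14]{GLS3}. The elements normalizing every simple factor of $\bX$ form the normal subgroup $\bX_{\mathrm{ad}}^F\rtimes\rC_\Omega(\gamma)$. The quotient permutes the factors regularly.

Let $\bP=\bL\bU$ be a parabolic subgroup of $\bX$ with $F$-stable Levi complement $\bL$, and let $L=\bL^F$. The groups $X$ and $L$ act freely, on the left and right, on the variety
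\[
\bY=\{y\in\bX\mid y^{-1}F(y)\in\bU\}.
\]

\begin{definition}\label{def:descends}
We say that $\eta\in\irr(X)$ \emph{descends} if $r\neq p$ and there are $\bP=\bL\bU\neq\bX$ as above and $\mu\in\irr(L)$ such that:
\begin{enumerate}
\item the module $H^j_c(\bY)\otimes_L\mu$ affords $\eta$ for $j=\dim\bY$, and is zero for all other $j$;
\item $\cA_\eta=\Inn(X)B$, where $B$ is the stabilizer of $(\bL,\bP,\mu)$ in $\cA_\eta$;
\item if $\sigma\in\gal$ fixes $\eta$, then $\sigma^{|X:L|}$ fixes $\mu$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:levi}
Let $N\trianglelefteq G$ be the quotient of $X^k$ by a central subgroup $K$, where $k\geq1$. Let $\theta\in\irr(N)$ be a $G$-invariant character that inflates to $\eta^{\boxtimes k}$. If $\eta$ descends, then every $\chi\in\irr(G)$ lying over $\theta$ has a reduction.
\end{proposition}

\begin{proof}
Conjugation gives a homomorphism $G\to\cA_\eta\wr\mathsf S_k$. Let $H$ be the preimage of $B\wr\mathsf S_k$. From now on we write $\bX,X,\bL,L,\bP,\bU,\bY,\mu$ for the products of $k$ copies. By Definition~\ref{def:descends}(2) we have $G=NH$. Since $\rN_{\bX}(\bL)\cap\bP=\bL$, we have $N\cap H=\bar L:=L/K$. In particular $\rZ(G)\leq H<G$. The characters $\mu$ and $\theta$ lie over the same character of $\rZ(X)$, so $\mu$ is an $H$-invariant character of $\bar L$.

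The group
\[
\Delta=\{(g,h)\in G\times H\mid gh^{-1}\in N\}\cong N\rtimes H
\]
acts on $\bY/K$. Here $N\times1$ acts by left multiplication, and $(h,h)$ acts by the algebraic automorphism of $\bX$ induced by $h$. Then $(1,l)$, for $l\in\bar L$, acts as right multiplication by $l^{-1}$. The Lefschetz character $\cL$ of this action is integer valued \cite[Prop.~3.3]{DL76}. By Definition~\ref{def:descends}(1), its part lying over the character $\bar\mu$ of $1\times\bar L$ is $\varepsilon\Xi$, where $\varepsilon=\pm1$ and $\Xi\in\irr(\Delta)$ extends $\theta\boxtimes\bar\mu$.

For a class function $\psi$ on $H$, define
\[
R(\psi)(g)=\frac{\varepsilon}{|\bar L|}\sum_{h\in H\cap Ng}\cL(g,h)\psi(h).
\]
Choose a projective representation $\mathcal P$ of $G$ associated with $\theta$. Then $\Xi$ is afforded by the tensor product of $\mathcal P$ with the contragredient of a projective representation $\mathcal P'$ of $H$ associated with $\mu$. These two have the same factor set on $G/N=H/\bar L$. The irreducible characters over $\theta$ and $\mu$ are afforded by $\mathcal P\otimes\mathcal Q$ and $\mathcal P'\otimes\mathcal Q$, where $\mathcal Q$ runs over the irreducible projective representations of $G/N$ with the inverse factor set. By Schur orthogonality, $R$ takes the character of $\mathcal P'\otimes\mathcal Q$ to that of $\mathcal P\otimes\mathcal Q$. So $R$ is a bijection $\irr(H\mid\mu)\to\irr(G\mid\theta)$, and it multiplies degrees by $\theta(1)/\mu(1)=|X:L|_{r'}=|G:H|_{r'}$.

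Let $\psi\in\irr(H\mid\mu)$ satisfy $R(\psi)=\chi$. As $R$ commutes with $\gal$ and $r\neq p$, Definition~\ref{def:reduction}(1) holds. If $\sigma$ fixes $\chi$, then it fixes $\eta$. So $\sigma^{|G:H|}$ fixes $\mu$ and $\chi$, and hence $\psi$. This is (2).

For (3), we first show that $\cL(u,h)=0$ if $u$ is a $p$-element and $h$ is not. This is the usual argument for the character formula, see \cite{DM94}. We have $h_{p'}\in\bar L$. Write $h_{p'}=tv$, with $v$ the $r$-part. By \cite[Thm.~3.2]{DL76}, $\cL(u,h)$ is the Lefschetz number of $(1,v)$ on the fixed points of $(u,h_pt)$. If $t\neq1$ there are no fixed points, because $\bar L$ acts freely.

Suppose $t=1$, so that $v\neq1$. Let $\alpha$ be the automorphism of $\bX$ induced by $h_p$, and lift $v$ to an $\alpha$-fixed unipotent element of $L$. Then $\cL(u,h)$ is an average of Lefschetz numbers of $v$ on varieties $\{y\in\bY\mid x\alpha(y)=y\}$ with $x\in X$. The group $\bX^\alpha$ is connected reductive \cite[Thm.~8.2]{St68}. It has the parabolic subgroup $\bL^\alpha\bU^\alpha$, since $\bP$ is defined by an $\alpha$-fixed cocharacter. If $y\in\bY$ and $x\alpha(y)=y$, then $y^{-1}F(y)\in\bU^\alpha$. By the Lang--Steinberg theorem, these $y$ form a disjoint union of left $X$-translates of the Deligne--Lusztig variety of $\bU^\alpha$ in $\bX^\alpha$. The Lefschetz number of $v$ on that variety is zero, because the degree of a Lusztig induced class function depends only on its value at $1$. This proves the assertion.

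Thus $\chi_P$ depends only on the values of $\psi$ on $p$-elements. Let $\pi=(\ind_Q^H1)_Q$. All values of $\pi$ are prime to $p$, so $\pi^{-1}$ is a polynomial in $\pi$ over $\ZZ_{(p)}$. The class function $\ind_Q^H(\pi^{-1}\psi_Q)$ agrees with $\psi$ on $p$-elements. It is a $\ZZ_{(p)}$-combination of characters $\ind_{Q_0}^H\psi_{Q_0}$ with $\rZ(G)_p\leq Q_0\leq Q$.

Now $\ind_\Delta^{G\times H}\cL$ is the Lefschetz character of $(G\times H)\times_\Delta(\bY/K)$. On this variety $G$ and $H$ act freely, and $(z,z)$ acts trivially for $z\in\rZ(G)$. The group $P\times Q_0$ has order prime to $r$. Stratifying by stabilizers, we see that its Lefschetz character is an integral combination of the permutation characters on orbits of points. Every stabilizer is the graph of an injective homomorphism $\varphi\colon D\to Q_0$ as in (3). The corresponding orbit contributes $\pm\ind_D^P(\psi\circ\varphi)$ to $R(\ind_{Q_0}^H\psi_{Q_0})_P$. This proves (3).
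\end{proof}

\section{The Jordan Decomposition and Quasisimple Groups}\label{sec:jordan}

We keep the notation of Section~\ref{sec:levi}, and study the characters that do not descend.

Choose a regular embedding $\bX_0\to\wt\bX_0$ to which $F_0$ and $\Omega$ extend. We take $\GL_n$ in type $A$. In the other types we take $\bX_0$ itself if its center is trivial, and otherwise the group of \cite[Def.~6.5]{SFTV} formed with the pinned torus. Then $F$ and $\cA$ act on $\wt\bX=\wt\bX_0^f$. Let $\wt X=\wt\bX^F$ and $\cZ=\irr(\wt X/X)$. Duality identifies $\cZ$ with $\rZ(\wt\bX^*)^{F^*}$, and we write $z\mapsto\hat z$ for this.

Fix $\eta\in\irr(X)$ and $\wt\eta\in\cE(\wt X,s)$ lying over $\eta$. Set
\[
C=\{z\in\cZ\mid\wt\eta\hat z=\wt\eta\},\qquad d=|C|_p,\qquad x=s_p ,
\]
and let $\bar x$ be the image of $x$ in the adjoint group $\bX^*$. Restriction from $\wt X$ to $X$ is multiplicity free, see \cite{Lu88} or \cite[Thm.~3.6]{SFTV}. So $\wt\eta_X$ has $|C|$ irreducible constituents, and $|C|$ divides $|\rZ(X)|$.

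If $\sigma\in U(1)$ satisfies $\wt\eta^\sigma\in\wt\eta\cZ$, then $\sigma$ permutes these constituents and commutes with the transitive action of $\wt X$. Therefore
\begin{equation}\label{eq:orbits}
\text{the orbits of $\sigma$ on the constituents of $\wt\eta_X$ all have the same length, which divides $d$.}
\end{equation}

\begin{lemma}\label{lem:jordan}
If $p$ is odd and $\bar x^p=1$, then $\wt\eta^\sigma\in\wt\eta\cZ$ for all $\sigma\in U(1)$. If $p=2$ and $\bar x^{16}=1$, the same holds for all $\sigma\in U(5)$.
\end{lemma}

\begin{proof}
Let $\sigma\in U(1)$, respectively $\sigma\in U(4)$. Then $s^\sigma=sz$ for some central element $z$, where $s^\sigma$ is the power of $s$ given by $\sigma$. Unipotent characters of groups of Lie type in characteristic $r$ have their values in $\QQ(\zeta_{120},\sqrt r)$, see \cite{Ge03}, so $\sigma$ fixes them.

Suppose $F_1$ is a Frobenius endomorphism. By \cite{SV20}, in the form of \cite[Thm.~2.1(3), Lem.~6.4]{SFTV}, there are Jordan decompositions $J_s$ for $\wt X$ with
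\[
J_{sz}(\wt\eta^\sigma)=J_s(\wt\eta)^\sigma=J_s(\wt\eta)=J_{sz}(\wt\eta\hat z).
\]
Hence $\wt\eta^\sigma=\wt\eta\hat z$.

For the Suzuki and Ree groups we have $\wt X=X$ and $z=1$, and we may assume $s\neq1$. The components of the centralizer of $s$ then have type $A$, apart from at most one of type ${}^2B_2$. By the Jordan decomposition, at most two characters in $\cE(X,s)$ have the same multiplicities in all Deligne--Lusztig characters. As $\sigma$ preserves these multiplicities, $\sigma^2$ fixes $\eta$. Finally, the squares in $U(1)$ form $U(1)$ if $p$ is odd, and the squares in $U(4)$ form $U(5)$ if $p=2$.
\end{proof}

\begin{lemma}\label{lem:constituents}
Assume $r\neq p$, and that $\bX_0$ has type $A$, or has type $E_6$ with $p=3$. If $\sigma\in U(1)$ and $\wt\eta^\sigma\in\wt\eta\cZ$, then $\sigma$ fixes $\eta$.
\end{lemma}

\begin{proof}
Suppose not. Then the orbits in \eqref{eq:orbits} have length divisible by $p$. Since $\sigma$ fixes character values on $p$-regular elements, all values of $\wt\eta$ on unipotent elements are divisible by $p$. Alvis--Curtis duality commutes with $\sigma$ and with restriction to $X$, so the same is true for the dual of $\wt\eta$.

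We use the unipotent support, which exists in every characteristic. By \cite[Thm.~3.7]{GM00}, for each $\rho\in\irr(\wt X)$ there is a unipotent element $u\in\wt\bX_0$ with the following properties. Its Springer fiber has dimension equal to the $a$-invariant $a_\rho$. Moreover, an integral combination of the values of $\rho$ on the rational points of the class of $u$ equals $\pm q^{a_\rho}|A(u)|/n_\rho$. Here $A(u)$ is the component group of the centralizer, $q$ is a power of $r$, and $n_\rho$ is a positive integer. So $p$ divides $|A(u)|$ when $\rho$ is $\wt\eta$ or its dual. This is impossible in type $A$, where $A(u)=1$.

In type $E_6$ with $r\neq3$, the only class with $3\mid|A(u)|$ is $D_4(a_1)$, whose Springer fiber has dimension $7$, see \cite[Table~22.1.3]{LS12}. So $\wt\eta$ and its dual both have $a$-invariant $7$. The sum of these two invariants is at most the number of positive roots of the centralizer of $s$ in $\wt\bX_0^*$. But $|C|=3$, so the image of $s$ in the adjoint group has a disconnected centralizer. Its root system then has as a basis a proper subset of the affine Dynkin diagram that is stable under the rotation of order $3$, see \cite{Bo05}. It is thus contained in $3A_2$, $4A_1$, or $D_4$, and has at most $12$ positive roots. This is a contradiction.
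\end{proof}

The next result is the key step.

\begin{proposition}\label{prop:dichotomy}
Assume that $r\neq p$ and that $\eta$ does not descend. In type $A$, the order of $\bar x$ divides $d$ if $p$ is odd, and $2d$ if $p=2$. In the other types, it divides $p$ if $p$ is odd, and $16$ if $p=2$.
\end{proposition}

\begin{proof}
Let $\wt\bL^*$ be an $F^*$-stable Levi subgroup containing the connected group $\rC_{\wt\bX^*}(x)$, with dual $\wt\bL\leq\wt\bX$. We write $\cE_x(\wt L)$ for the union of the series $\cE(\wt L,s')$ with $s'_p=x$. For such $s'$ we have $\rC_{\wt\bX^*}(s')\leq\wt\bL^*$. Two such elements that are rationally conjugate in $\wt\bX^*$ are so in $\wt\bL^*$. Hence Lusztig induction, for any parabolic subg roup, is up to sign a bijection $\cE_x(\wt L)\to\cE_x(\wt X)$. By \cite[Thm.~11.8]{BR03}, the corresponding cohomology is concentrated in the degree equal to the dimension of the variety.

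Let $\wt\bL_0^*$ be the smallest such Levi subgroup. Put $\bL_0=\wt\bL_0\cap\bX$ and $\cE_0=\cE_x(\wt L_0)$. The pair $(\wt\bL_0,\cE_0)$ is determined by $\wt\eta$ up to $\wt X$-conjugacy, and so up to $X$-conjugacy, as $\wt X=X\wt L_0$. Its stabilizer in $\wt X$ is $\wt L_0$, because $\rC_{\wt\bX^*}(x)\leq\wt\bL_0^*$.

The group $\cZ\rtimes(\cA\times\gal)$ acts on $\irr(\wt X)$, on $\irr(X)$, and on such pairs, with $\cZ$ acting by multiplication. The construction of the pair from $\wt\eta$ is equivariant. Let $\cS$ be the subgroup fixing both $\wt\eta$ and $\eta$. It contains $\Inn(X)$, and it maps onto $(\cA\times\gal)_\eta$ with kernel $C$. Let $\cB$ be the stabilizer of $(\wt\bL_0,\cE_0)$ in $\cS$. By the Frattini argument,
\begin{equation}\label{eq:frattini}
\cS=\Inn(X)\cB .
\end{equation}
Let $\cB_0\trianglelefteq\cB$ consist of the elements with trivial component in $\gal$. The group $\cB$ acts, through $\cA$, on the lattice $\Lambda=\Hom(\bL_0,\FF^\times)$ of algebraic characters.

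\smallskip
\emph{Step 1: we have $\Lambda^{\cB_0}=0$.} Suppose not. The roots whose coroots are orthogonal to $\Lambda^{\cB_0}$ define a proper Levi subgroup $\bL\geq\bL_0$, which is stable under $F$ and $\cB$. Choose $\xi\in\Lambda^{\cB_0}$ orthogonal to no further coroot. The roots $\alpha$ with $\langle\xi,\alpha^\vee\rangle\geq0$ define a $\cB_0$-stable parabolic subgroup $\bP$ with Levi complement $\bL$. Let $\wt\mu\in\cE_x(\wt L)$ correspond to $\wt\eta$ under Lusztig induction through $\bP$. The set $\cE_x(\wt L)$ is determined by $\cE_0$, so it is $\cB$-stable. Therefore every element of $\cB$ that stabilizes $\bP$ fixes $\wt\mu$.

Let $z\in C$. By \eqref{eq:frattini} there is $y\in X$ with $(z,\Ad_y,1)\in\cB_0$. Then $y$ normalizes $\bL$ and $\bP$, so $y\in L$, and thus $\wt\mu\hat z=\wt\mu$. Conversely, $\wt\mu\hat z=\wt\mu$ implies $z\in C$. As $\wt L/L\cong\wt X/X$, the restriction $\wt\mu_L$ is a sum of $|C|$ distinct irreducible characters $\mu_i$, permuted transitively by $\wt L$.

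The variety for $\wt\bX$ is $\bY\times_L\wt L$. Hence $\bigoplus_iH^j_c(\bY)\otimes_L\mu_i$ vanishes for $j\neq\dim\bY$, and affords $\wt\eta_X$ for $j=\dim\bY$. In that degree the $|C|$ summands are conjugate under $\wt L$, so they are the $|C|$ irreducible constituents of $\wt\eta_X$. Let $\mu$ be the unique $\mu_i$ that gives $\eta$. Every element of $\cB$ stabilizing $\bP$ fixes $\mu$, since it permutes the $\mu_i$ and fixes $\eta$.

This proves (1) of Definition~\ref{def:descends}, and (2) follows from \eqref{eq:frattini}. If $\sigma\in\gal_\eta$, then $\cB$ contains an element $(z,\Ad_y,\sigma)$ with $y\in X$. Here $y$ normalizes $\bL$, so $y^{|X:L|}\in L$. The $|X:L|$th power of this element therefore stabilizes $\bP$, and so fixes $\mu$. This gives (3). Thus $\eta$ descends, contrary to our assumption.

\smallskip
\emph{Step 2: the order of $\bar x$.} Let $\cB_1\leq\cB_0$ consist of the elements that normalize every simple factor of $\bX$. The quotient $\cB_0/\cB_1$ permutes the corresponding summands of $\Lambda$ freely. So Step~1 gives $\Lambda^{\cB_1}=0$.

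Let $W$ be the image of $\cB_1$ in $\GL(\Lambda)$. The elements $(z,\Ad_y,1)$ with $y\in\wt X$ form a subgroup of $\cB_1$ of index dividing $|\Omega|$, and they have $z\in C$. If moreover $z_p=1$, then $z$ stabilizes $\cE_0$. In that case $y\in\wt L_0$, and $y$ acts trivially on $\Lambda$. Hence $|W|$ divides $d\,|\Omega|$.

The element $\bar x$ is isolated in the Levi subgroup $\bL_0^*$ of $\bX^*$. An isolated element of a simple adjoint group has order equal to a coefficient of the highest root, or to $1$, see \cite{Bo05}. Let $m$ be the largest power of $p$ among $1$ and the coefficients of the highest roots of the components of $\bL_0^*$. Then
\[
\bar x^m\in\rZ(\bL_0^*)=\Lambda\otimes\FF^\times .
\]
The linear character of $L_0$ dual to $\bar x^m$ is determined by $\cE_0\cZ$, so $W$ fixes $\bar x^m$. The product of its $W$-conjugates lies in the image of $\Lambda^W\otimes\FF^\times=1$. Therefore the order of $\bar x$ divides $m|W|_p$.

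In type $A$ we have $m=1$ and $|\Omega|\leq2$, as required. Consider the other types. For $p=2$, we have $m\leq2$ and $|W|_2\leq8$ in the classical types, and $m\leq4$ and $|W|_2\leq2$ in the exceptional types. For odd $p$, both $m$ and $|W|_p$ divide $p$. We can have $m=p$ only if $\bL_0$ has an exceptional component, and $|W|_p=p$ only if $p=3$ and the type is $D_4$ or $E_6$. If both occurred, the type would be $E_6$ and $\bL_0=\bX$. But then $\Lambda=0$ and $W=1$.
\end{proof}

\begin{lemma}\label{lem:typeA}
Assume that $X=\SL_n(\epsilon q)$ with $r\neq p$, that $\eta$ does not descend, and that $c=\lev(\eta)>c_0$. Then $v_p(\eta(1))\geq p^c$. If $p$ is odd, then $p^c$ divides $\gcd(n,q-\epsilon)$.
\end{lemma}

\begin{proof}
By \cite{LuSr77}, the irreducible characters of $\GL_n(\epsilon q)$ are labelled by functions $\boldsymbol\lambda$ from $\FF^\times$ to partitions, of total size $n$ and invariant under $y\mapsto y^{\epsilon q}$. The support of $\boldsymbol\lambda$ is the set of eigenvalues of $s$. The group $\cZ=\{z\in\FF^\times\mid z^{q-\epsilon}=1\}$ acts by translation, and $\gal$ acts by power maps. Let $\boldsymbol\lambda$ be the label of $\wt\eta$. It is invariant under translation by the $d$th roots of unity.

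Put $d'=d$ if $p$ is odd and $d'=2d$ if $p=2$. Let $\alpha$ be an eigenvalue of $x$. By Proposition~\ref{prop:dichotomy}, every eigenvalue of $x$ has the form $\alpha\omega$ with $\omega^{d'}=1$. In particular, the order $p^j$ of $\alpha^{\epsilon q-1}$ divides $d'$.

Let $\sigma=k\in U(\max(c_0,j))$. It multiplies an element of $\FF^\times$ with $p$-part $\alpha\omega$ by $\alpha^{k-1}\omega^{k-1}$. Here $\omega^{k-1}$ is a $d$th root of unity and $\alpha^{k-1}\in\cZ$. So $\sigma$ acts on $\boldsymbol\lambda$ as translation by $\alpha^{k-1}$, and $\wt\eta^\sigma\in\wt\eta\cZ$. By Lemma~\ref{lem:constituents}, $\sigma$ fixes $\eta$. We conclude that $j\geq c>c_0$. As $d$ divides $\gcd(n,q-\epsilon)$, the last assertion follows.

Let $v=v_p(q-\epsilon)$. Then $v\geq v_p(d)\geq2$. For each eigenvalue $y$ of $x$, the element $y^{\epsilon q-1}=\pm\alpha^{\epsilon q-1}$ has order $p^j$. So the orbit of $y$ under $y\mapsto y^{\epsilon q}$ has length $p^j$. The centralizer of $x$ in $\GL_n(\epsilon q)$ is therefore $\prod_i\GL_{m_i}((\epsilon q)^{p^j})$, where $\sum_im_i=m:=n/p^j$. Its index has valuation
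\[
nv+v_p(n!)-m(v+j)-\sum_iv_p(m_i!)\ \geq\ (n-m)v,
\]
because $v_p(n!)\geq mj+v_p(m!)$. The $p$-part of this index divides $\wt\eta(1)=|C|\eta(1)$. Hence
\[
v_p(\eta(1))\geq(n-m-1)v\geq2(p^j-2)\geq p^j\geq p^c.\qedhere
\]
\end{proof}

We can now treat all quasisimple groups.

\begin{theorem}\label{thm:quasisimple}
Let $X$ be the universal covering group of a nonabelian finite simple group $S$. Let $\eta\in\irr(X)$ and $c=\lev(\eta)$. Then one of the following holds.
\begin{enumerate}
\item $X$ is as in Section~\ref{sec:levi} and $\eta$ descends.
\item $c=c_0$.
\item $p=3$ and $\Gamma_\eta$ fixes $\zeta_{p^c}$.
\item $X=\SL_n(\epsilon q)$ and $v_p(\eta(1))\geq p^c$. If $p$ is odd, then $p^c$ divides $\gcd(n,q-\epsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $X$ is as in Section~\ref{sec:levi}. If $r=p$, then $x=1$ and $d=1$, so (2) follows from Lemma~\ref{lem:jordan} and \eqref{eq:orbits}. Assume that $r\neq p$ and that $\eta$ does not descend. In type $A$, apply Lemma~\ref{lem:typeA}. In the other types, Proposition~\ref{prop:dichotomy} allows us to apply Lemma~\ref{lem:jordan}. If $p=2$, then $d\leq4$, so \eqref{eq:orbits} shows that the fourth powers in $U(5)$ fix $\eta$. These form $U(7)$. If $p$ is odd, then $d=1$ unless $p=3$ and the type is $E_6$. So $U(1)$ fixes $\eta$, by \eqref{eq:orbits} or Lemma~\ref{lem:constituents}. In all these cases (2) holds.

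Next let $S=\mathsf A_n$ with $n\geq8$. The classes of $X$ above a given class of $\mathsf S_n$ are permuted transitively by the elementary abelian group $\rZ(X)\times\mathsf S_n/\mathsf A_n$. The action of $\gal$ on classes preserves this set and commutes with that group, so it acts through it. Thus the squares in $\gal$ fix $\eta$, and (2) holds.

The remaining groups are the sporadic groups, the Tits group, $\mathsf A_5$, $\mathsf A_6$, $\mathsf A_7$, and the groups of Lie type with an exceptional Schur multiplier \cite[Table~6.1.3]{GLS3}. For these we use only the class data and multipliers in \cite{Atlas}.

Let $p=2$. Then $S$ has no element of order $64$, and $\rZ(X)_2$ has exponent at most $4$. So (2) holds.

Let $p\geq5$. For each multiple $m$ of $p^2$, the group $S$ has fewer than $p$ classes of elements of order $m$. So $U(1)$ fixes every class of $S$. As $\rZ(X)$ is a $p'$-group, it fixes every class of $X$, and (2) holds.

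Let $p=3$. We claim that $X$ has no element of order $9\ell$ with $\ell\equiv1\pmod3$ prime. There is none in $S$, and $\rZ(X)_3$ has exponent at most $3$. If $3$ divides $|\rZ(X)|$ and $S$ has an element of order $3\ell$, then $S$ is $Suz$, $Fi_{22}$, $Fi_{24}'$, or ${}^2E_6(2)$. In these groups all elements of order $3$ are real. A $3$-element of $X$ above such an element has a central cube that is conjugate to its inverse, so it has order $3$. This proves the claim.

Now let $\sigma=\sigma_3\sigma'\in\Gamma_\eta$. By the claim, for each $g\in X$ one of $\sigma_3$ and $\sigma'$ fixes $\zeta_{o(g)}$. As $\sigma$ fixes $\eta(g)$, so does $\sigma_3$. Hence $\sigma_3\in U(c)$, and (3) holds.
\end{proof}

\section{Fields of Values in Arbitrary Finite Groups}\label{sec:proof}

We first combine the results of the last two sections.

\begin{proposition}\label{prop:structure}
Let $G$ be nonabelian, and let $\chi\in\irr(G)$ be faithful with no reduction. Then $G$ has a noncentral normal subgroup $N$ such that $\chi_N$ is a multiple of some $\theta\in\irr(N)$, and one of the following holds for $c=\lev(\theta)$.
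\begin{enumerate}
\item $c=c_0$.
\item $p\leq3$ and $\Gamma_\theta$ fixes $\zeta_{p^c}$.
\item $v_p(\theta(1))\geq p^c$. If $p$ is odd, then $N$ has a section $\PSL_n(\epsilon q)$ with $p^c$ dividing $\gcd(n,q-\epsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:clifford}, $\chi$ is homogeneous on every normal subgroup. In particular, abelian normal subgroups are central and cyclic. Let $N$ be minimal among the noncentral normal subgroups. Then $N/(N\cap\rZ(G))$ is a chief factor of $G$, and the constituent $\theta$ of $\chi_N$ is faithful.

Suppose $N$ is solvable. Then $N'$ is central, so by minimality $N$ is an $\ell$-group of class $2$ for some prime $\ell$. The character $\theta$ vanishes off $\rZ(N)$, and $\QQ(\theta)=\QQ(\zeta_{|\rZ(N)|})$. If $\ell\neq p$ then (1) holds, and if $\ell=p=2$ then (2) holds. If $\ell=p$ is odd, then $y\mapsto y^p$ is a homomorphism from $N$ to the cyclic group $\rZ(N)$. Its kernel is normal in $G$, and is noncentral because $N$ is nonabelian. So $N$ has exponent $p$, and (1) holds.

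Otherwise $N$ is perfect. It is a central quotient of $X^k$, where $X$ is the universal covering group of a simple group and $G$ permutes the factors transitively. As $\theta$ is $G$-invariant, we may identify the factors so that $\theta$ inflates to $\eta^{\boxtimes k}$. Then $\QQ(\theta)=\QQ(\eta)$. By Proposition~\ref{prop:levi}, $\eta$ does not descend, and we apply Theorem~\ref{thm:quasisimple}.
\end{proof}

In the situation of Proposition~\ref{prop:structure}, take $\wh G$ and $\wh\theta$ from Lemma~\ref{lem:extension}. By Gallagher's theorem,
\begin{equation}\label{eq:factor}
\chi=\wh\theta\beta\quad\text{for a unique }\beta\in\irr(\wh G/N).
\end{equation}
The center of $\wh G/N$ has index at most $|G:N\rZ(G)|<|G:\rZ(G)|$.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
We use induction on $|G:\rZ(G)|$, and may assume that $\chi$ is faithful. Let $\sigma\in\Gamma_\chi$. If $G$ is abelian, then $\sigma$ fixes the $p$-part of the linear character $\chi$, so $\sigma_p$ fixes $\chi$.

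Suppose $(H,\psi)$ is a reduction of $\chi$. Then $\sigma^{|G:H|}\in\Gamma_\psi$. By induction $\sigma_p^{|G:H|\psi(1)}$ fixes $\psi$, and therefore $\chi$. The exponent has the same $p$-part as $\chi(1)$, and $\sigma_p$ lies in a pro-$p$ group, so we are done.

Otherwise, let $N$ and $\theta$ be as in Proposition~\ref{prop:structure}. Then $\sigma\in\Gamma_\theta$. In cases (1) and (2), $\sigma$ fixes $\zeta_{p^c}$, and in case (3), $p^c$ divides $\theta(1)$. By Lemma~\ref{lem:extension}, both $\sigma^{\theta(1)}$ and $\sigma_p^{\theta(1)}$ fix $\wh\theta$. The uniqueness in \eqref{eq:factor} shows that $\sigma^{\theta(1)}$ fixes $\beta$. By induction, $\sigma_p^{\theta(1)\beta(1)}=\sigma_p^{\chi(1)}$ fixes $\beta$. It also fixes $\wh\theta$, and hence $\chi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Restriction to a Sylow Subgroup}\label{sec:sylow}

For the rest of the paper $p\geq5$, and we fix integers $a>c\geq1$.

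Let $D$ be a $p$-group and $\kappa$ a linear character of $D$. We call a nonzero character of $D$ \emph{$\kappa$-pure} if it is a sum of characters $\ind_{D_j}^D\lambda_j$, where each $\lambda_j$ is linear and $\lambda_j^{p^c}=\kappa_{D_j}$. By the Mackey formula, the pullback of a $\kappa$-pure character along a homomorphism $\varphi$ is $(\kappa\circ\varphi)$-pure. Likewise, the product of a $\kappa$-pure and a $\kappa'$-pure character is $\kappa\kappa'$-pure.

\begin{lemma}\label{lem:roquette}
Every nonzero character of a $p$-group that is fixed by $U(c)$ is $1$-pure.
\end{lemma}

\begin{proof}
As $p$ is odd, every irreducible character $\xi$ is induced from a linear character $\lambda$ of a subgroup $D$ with $\QQ(\lambda)=\QQ(\xi)$, by Roquette's theorem \cite{Ro58}. The $U(c)$-conjugates of $\lambda$ are the extensions to $D$ of its restriction to $D_0=\ker(\lambda^{p^c})$. So the sum of the $U(c)$-conjugates of $\xi$ is induced from $\lambda_{D_0}$.
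\end{proof}

Let $P$ be a $p$-group and $b\geq0$. Consider a character $\ind_D^P\xi$, where $\xi$ is $\kappa$-pure. We call it \emph{$b$-good} if its degree is divisible by $p^{b+1}$, or if its degree is divisible by $p^b$ and $\kappa$ has order at least $p^{a-c}$.

\begin{lemma}\label{lem:congruence}
Let $P_0$ be the subgroup of $P$ generated by all $p^{b+c}$th powers. For a class function $\xi$ of $P$, let $f(\xi)=\langle\xi_{P_0},1\rangle$.
\begin{enumerate}
\item If $\xi$ is $1$-pure, then $f(\xi)\equiv\xi(1)\pmod{p^{b+1}}$.
\item If $a>b+c$ and $\xi$ is $b$-good, then $f(\xi)\equiv0\pmod{p^{b+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\sum_j\ind_{D_j}^P\lambda_j$, where $D_j\leq D\leq P$ and $\lambda_j^{p^c}=\kappa_{D_j}$ for a linear character $\kappa$ of $D$. The $j$th summand contributes $|P:D_jP_0|$ to $f(\xi)$ if $\lambda_j$ is trivial on $D_j\cap P_0$, and contributes $0$ otherwise.

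A subgroup of index $p^i$ in $P$ contains all $p^i$th powers. Suppose $|P:D_j|\geq p^{b+1}$. Then $D_j$ lies in a subgroup of index $p^{b+1}$, which contains $P_0$. So both the degree and the contribution of this summand are divisible by $p^{b+1}$.

Call the other indices $j$ small. If $j$ is small, then $y^{p^b}\in D_j$ for all $y\in P$. Hence $P_0\leq D_j$ and
\[
\lambda_j\big(y^{p^{b+c}}\big)=\kappa\big(y^{p^b}\big).
\]
The right side does not depend on $j$. So there are two possibilities. Either no small $\lambda_j$ is trivial on $P_0$, and $f(\xi)\equiv0$; or there are small indices and all small $\lambda_j$ are trivial on $P_0$, and $f(\xi)\equiv\xi(1)$. In the second case $\kappa^{p^b}=1$.

If $\kappa=1$, then either there are no small indices or the second case holds, which gives (1). In (2), the second case implies that $\kappa$ has order less than $p^{a-c}$. Then $p^{b+1}$ divides $\xi(1)$, by the definition of $b$-good.
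\end{proof}

\begin{proposition}\label{prop:good}
Let $\chi\in\irr(G)$ have $\lev(\chi)\geq a$ and $\chi(1)_p=p^b$. Assume (1) or (2) of Theorem~\ref{thm:sylow}. Then $\chi_P$ is a $\ZZ_{(p)}$-linear combination of $b$-good characters, on each of which $\rZ(G)_p$ acts by the same scalars as on $\chi$.
\end{proposition}

\begin{proof}
We use induction on $|G:\rZ(G)|$. The assumption from Theorem~\ref{thm:sylow} passes to all the characters considered below, since $b$ does not increase and no new nonabelian simple sections appear. By inflation we may assume that $\chi$ is faithful. If $G$ is abelian, then $\chi_P$ is linear of order at least $p^a$, so it is $0$-good.

Suppose $(H,\psi)$ is a reduction of $\chi$, and let $\psi(1)_p=p^{b'}$. Then $\lev(\psi)\geq a$ and $|P|/|Q|=p^{b-b'}$. By induction, $\psi_Q$ is a combination of $b'$-good characters $\ind_T^Q\xi$, with $\xi$ being $\kappa$-pure. By Definition~\ref{def:reduction}(3) and the Mackey formula, $\chi_P$ is a combination of characters $\ind_D^P(\xi\circ\varphi)$. Here $\varphi\colon D\to T$ is injective and is the identity on $\rZ(G)_p\leq D$. The degree of such a character is
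\[
p^{b-b'}\,|T:\varphi(D)|\,(\ind_T^Q\xi)(1).
\]
This is divisible by $p^{b+1}$, unless $\varphi$ is onto and $(\ind_T^Q\xi)(1)_p=p^{b'}$. In that case $\kappa\circ\varphi$ has the same order as $\kappa$, which is at least $p^{a-c}$. So all these characters are $b$-good, and $\rZ(G)_p$ acts on them as required.

Now suppose $\chi$ has no reduction, and let $N$ and $\theta$ be as in Proposition~\ref{prop:structure}. Case (2) there is excluded, as $p\geq5$. In case (3), either of our assumptions gives $\lev(\theta)\leq c$, and this also holds in case (1). So $U(c)$ fixes $\wh\theta$. Since $a>c$, the factorization \eqref{eq:factor} shows that $\lev(\beta)\geq a$.

Let $\wh P$ be the Sylow $p$-subgroup of $\wh G$ above $P$. Apply the induction hypothesis to $\beta$, inflate the resulting characters to $\wh P$, and multiply them by $\wh\theta_{\wh P}$. The latter is $1$-pure by Lemma~\ref{lem:roquette}. So the linear characters $\kappa$ are unchanged, and the degrees are multiplied by $\theta(1)$. This expresses $\chi_{\wh P}$ as a combination of $b$-good characters of $\wh P$, on which $\rZ(\wh G)_p$ acts as on $\chi$.

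In particular, the kernel of $\wh P\to P$ acts trivially on them. It therefore lies in each of the subgroups $D_j$ occurring in them, and in the kernels of the corresponding $\lambda_j$ and $\kappa$. So they are inflated from $b$-good characters of $P$. As the preimage of $\rZ(G)$ is central in $\wh G$, the condition on $\rZ(G)_p$ holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
Suppose $a>b+c$. Then $\lev(\chi)=a>c$. By Proposition~\ref{prop:good} and Lemma~\ref{lem:congruence}(2), we have $f(\chi_P)\equiv0\pmod{p^{b+1}}$. On the other hand, $U(c)$ fixes $\chi_P$. By Lemmas~\ref{lem:roquette} and \ref{lem:congruence}(1), we have $f(\chi_P)\equiv\chi(1)\pmod{p^{b+1}}$. This contradicts $\chi(1)_p=p^b$.
\end{proof}

\end{document}
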